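\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\e}{\boldsymbol e}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\ml}{\mathcal{M}\mathrm{Lat}}
\newcommand{\co}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\nvol}{nvol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\lin}{lin}

\begin{document}
\title{Berline--Vergne values of permutohedra by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Liu proved that the Berline--Vergne valuation is positive on all faces of permutohedra of dimension at most $6$, and on faces of codimension at most $3$ in every dimension. Their proof relies on machine computation. We give a short proof that can be checked by hand: the defining identity of the valuation is reduced modulo $n$ quadrics, and what remains is settled by one multiplication rule and the Ehrhart polynomial of the hypersimplex. We also obtain their uniqueness theorem by comparing leading monomials, and recover their formula in terms of mixed valuations.
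\end{abstract}

\maketitle

\section{Introduction}

Call a polytope $P\subset\R^N$ \emph{integral} if its vertices belong to $\Z^N$, and put $\Lat(P)=|P\cap\Z^N|$. By Ehrhart's theorem, $i(P,t)=\Lat(tP)$ is then a polynomial in $t\in\Z_{\ge0}$ of degree $\dim P$. When all its coefficients are positive, $P$ is \emph{Ehrhart positive}.

\subsection{Motivation: positivity and uniqueness in McMullen's formula}
A \emph{McMullen function} is a real function $\alpha(F,P)$, depending only on the normal cone of $P$ at the face $F$, such that every integral polytope satisfies
\begin{equation}\label{eq:mcm}
\Lat(P)=\sum_{F\text{ a face of }P}\alpha(F,P)\,\nvol(F).
\end{equation}
Here $\nvol$ gives volume $1$ to a fundamental cell of the lattice in the affine span of $F$. The function is \emph{symmetric} if $\alpha(\sigma F,\sigma P)=\alpha(F,P)$ for every permutation $\sigma$ of the coordinates. Berline and Vergne \cite{BV} constructed a symmetric McMullen function, the \emph{BV-$\alpha$-valuation}.

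Prompted by a conjecture of De Loera, Haws and K\"oppe on matroid polytopes \cite{DHK}, Castillo and Liu studied this function on the regular permutohedron $\Pi_n\subset\R^{n+1}$. Their two main results are the following.

\begin{thm}[{\cite[Theorem 1.5]{CL}}]\label{thm:pos}
Let $\alpha$ be the BV-$\alpha$-valuation.
\begin{enumerate}
\item If $n\le6$, then $\alpha(F,\Pi_n)>0$ for every face $F$. Consequently, every integral generalized permutohedron of dimension at most $6$ is Ehrhart positive.
\item For all $n$, we have $\alpha(F,\Pi_n)>0$ whenever $F$ has codimension at most $3$. Consequently, if $Q$ is an integral generalized permutohedron of dimension $d$, the coefficient of $t^k$ in $i(Q,t)$ is positive for $\max(0,d-3)\le k\le d$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{CL}}]\label{thm:uniq}
Any two symmetric McMullen functions agree on the faces of $\Pi_n$.
\end{thm}

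Some restriction is necessary in Theorem \ref{thm:pos}. Negative values occur for $n\ge24$ \cite{CLtodd}, and Ferroni \cite{Fe} found matroid polytopes that are not Ehrhart positive.

\subsection{Earlier proofs and the present one}
The proof of Theorem \ref{thm:pos} in \cite{CL} runs the Berline--Vergne recursion for $n\le6$, and uses a formula produced by Maple in codimension $3$. Later, Castillo and Liu \cite{CLtodd} expressed all the values as sums over spider diagrams. That approach works in the Chow ring of the permutohedral variety, with $2^{n+1}-2$ generators, and needs toric Riemann--Roch and Theorem \ref{thm:uniq} to identify the outcome with the BV-$\alpha$-valuation.

The proof below uses no computer, toric geometry or uniqueness theorem. It reads the values directly from the identity that defines them, in a ring with $n$ generators. In that ring the sign of each monomial's contribution is evident. One formula then covers codimensions $2$ and $3$, and three more monomials suffice for codimension $4$ when $n\le 6$. Only edges and vertices are left, and a hypersimplex takes care of those.

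Several ingredients are due to others. Expanding the Todd series in squarefree monomials goes back to Pommersheim and Thomas \cite{PT}, and Proposition \ref{prop:todd} is a special case of a result of Fischer and Pommersheim \cite{FP}; we prove it in a few lines. Our ring is the cohomology ring of the Peterson variety \cite{HHM}. It is related to volume polynomials in \cite{BCFP}, where its dimension is found as it is here, and to Chern numbers of the permutohedral variety in \cite{Ku}. Rule \eqref{eq:rule} is a symmetrized form of a relation in \cite[Section 4]{CLtodd}. Positivity on edges by way of hypersimplices is also from \cite{CLtodd}; see \cite{JR} for an independent treatment of the linear Ehrhart coefficient. The contribution of this note is the short route through these ideas, the estimate in codimension $4$, and the leading monomial proof of Theorem \ref{thm:uniq}. No result of the papers named in this subsection is assumed.

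\subsection*{Organization of the paper}
Section \ref{sec:back} fixes notation. Section \ref{sec:bv} states what we take from Berline and Vergne and passes from $\Pi_n$ to generalized permutohedra. Theorem \ref{thm:pos} is proved in Section \ref{sec:generic}. Theorem \ref{thm:uniq} and its explicit form are proved in Section \ref{sec:uniq}. Section \ref{sec:further} shows how positivity eventually fails.

\section{Background}\label{sec:back}

Throughout, $N=n+1$, the standard basis of $\R^N$ is $\e_1,\dots,\e_N$, and $\lin(F)$ is the linear space parallel to the affine span of $F$.

\subsection{Permutohedra}
The facts recalled here are standard; see \cite{Po,PRW}. For $\vv\in\Z^N$ with $v_1<\dots<v_N$, the \emph{generic permutohedron} $\Perm(\vv)$ is the convex hull of the $\fS_N$-orbit of $\vv$. In particular, $\Pi_n=\Perm(1,\dots,N)$. Its normal fan is the \emph{braid fan}, cut out by the hyperplanes $\xi_i=\xi_j$, and its edges at $\vv$ point in the directions $\e_i-\e_{i+1}$, $i\in[n]$. A \emph{generalized permutohedron} is a polytope whose normal fan coarsens the braid fan, or equivalently, each of whose edges is parallel to some $\e_i-\e_j$.

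\begin{notn}\label{notn}
For $S\subseteq[n]$, let $F_S$ be the face of $\Perm(\vv)$ through $\vv$ spanned by the directions $\e_i-\e_{i+1}$, $i\in S$. Write
\[
[n]\setminus S=\{i_1<\dots<i_r\},\qquad i_0=0,\qquad i_{r+1}=N,\qquad m_j=i_j-i_{j-1}.
\]
Thus $F_S$ has codimension $r$, and $[N]$ is divided into \emph{blocks} $\{i_{j-1}+1,\dots,i_j\}$ of sizes $m_1,\dots,m_{r+1}$.
\end{notn}

Each face of $\Perm(\vv)$ lies in the orbit of exactly one $F_S$. This orbit has $N!/\prod_j m_j!$ members, and
\begin{equation}\label{eq:prod}
F_S=\prod_{j=1}^{r+1}\Perm(v_{i_{j-1}+1},\dots,v_{i_j}).
\end{equation}
A symmetric McMullen function takes a single value $\alpha_n(S)$ on the orbit of $F_S$, and this value does not depend on $\vv$.

For $k\in[n]$, the \emph{hypersimplex} $\Delta_k$ consists of the points of $[0,1]^N$ with coordinate sum $k$. Comparing support functions gives
\begin{equation}\label{eq:mink}
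\Perm(\vv)=(v_N,\dots,v_N)-(w_1\Delta_1+\dots+w_n\Delta_n),\qquad w_i=v_{i+1}-v_i .
\end{equation}

\subsection{Mixed valuations}\label{sub:mixed}
Let $P_1,\dots,P_k$ be integral polytopes and $t_1,\dots,t_k\in\Z_{\ge0}$. If the $P_i$ are parallel to a common $d$-dimensional subspace, the $d$-dimensional volume of $\sum t_iP_i$ is a form of degree $d$ in the $t_i$, by Minkowski's theorem. The number $\Lat(\sum t_iP_i)$ is also a polynomial in the $t_i$ \cite[Theorem 6]{Mc}. Its coefficient of $t_1\cdots t_k$ is denoted $k!\,\ml^k(P_1,\dots,P_k)$, and $\ml^k$ is the \emph{mixed lattice point valuation}.

\section{The BV-$\alpha$-valuation and Ehrhart coefficients}\label{sec:bv}

In this section and the next, $\alpha$ is the BV-$\alpha$-valuation.

\subsection{The construction}
Berline and Vergne \cite{BV} attach to each pointed rational cone $C$ in a rational quotient $\R^N/L$ a function $\mu(C)$ on $L^\perp$, analytic near $0$. These functions are defined recursively by an identity which, for $C\subset\R^N$, reads
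\begin{equation}\label{eq:bv}
\sum_{x\in C\cap\Z^N}e^{\xi\cdot x}
=\sum_{G\text{ a face of }C}\mu\bigl(C/\lin(G)\bigr)(\pi_G\xi)\int_Ge^{\xi\cdot x}\,dx .
\end{equation}
Here $\pi_G$ is the orthogonal projection onto $\lin(G)^\perp$, the measure on $G$ is normalized by the lattice, and sums and integrals are continued meromorphically. If $P$ is integral and $C$ is its cone of feasible directions at a vertex of the face $F$, then by definition $\alpha(F,P)=\mu(C/\lin(F))(0)$. Beyond this definition, we use only their theorem that $\alpha$ is a symmetric McMullen function.

\subsection{Reduction to the regular permutohedron}
Let $Q\subset\R^N$ be an integral generalized permutohedron. For a face $F$ of $\Pi_n$, let $Q_F$ be the face of $Q$ that maximizes the functionals in the relative interior of the normal cone of $F$. It lies in a translate of $\lin(F)$. Write $\vol_F$ for the lattice-normalized volume on such translates.

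\begin{lem}\label{lem:coef}
The coefficient of $t^k$ in $i(Q,t)$ is $\sum_{\dim F=k}\alpha(F,\Pi_n)\vol_F(Q_F)$.
\end{lem}

\begin{proof}
For integers $s\ge1$ and $t\ge0$, the normal fan of $tQ+s\Pi_n$ is the braid fan, so \eqref{eq:mcm} gives
\[
\Lat(tQ+s\Pi_n)=\sum_F\alpha(F,\Pi_n)\vol_F(tQ_F+sF).
\]
Both sides are polynomials for $s,t\ge0$ by \S\ref{sub:mixed}, so we may set $s=0$.
\end{proof}

The next statement contains the reduction theorem \cite[Theorem 1.4]{CL}.

\begin{cor}\label{cor:red}
Let $0\le k\le d$. If $\alpha$ is positive on the $k$-dimensional faces of $\Pi_d$, then $t^k$ has a positive coefficient in $i(Q,t)$ for every integral generalized permutohedron $Q$ of dimension $d$.
\end{cor}

\begin{proof}
Suppose first that $Q\subset\R^{d+1}$. The normal cone of a $k$-dimensional face of $Q$ contains a braid cone of the same dimension, so that face is $Q_F$ for some $F$ of dimension $k$. The sum in Lemma \ref{lem:coef} therefore has a positive term and no negative ones.

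For general $Q\subset\R^N$, join $i,j\in[N]$ when $Q$ has an edge parallel to $\e_i-\e_j$. Then $\lin(Q)$ consists of the vectors with sum zero on each component of this graph, and there are $N-d$ components. Choose one coordinate in each component, and replace the chosen coordinates by their sum. This map $\R^N\to\R^{d+1}$ sends standard basis vectors to standard basis vectors, and sends $\lin(Q)\cap\Z^N$ bijectively onto the integer vectors with sum zero. So the image of $Q$ is an integral generalized permutohedron in $\R^{d+1}$ with the same Ehrhart polynomial.
\end{proof}

\section{Generic permutohedra}\label{sec:generic}

\subsection{A generating function for the values}
On the hyperplane $\xi_1+\dots+\xi_N=0$, consider the linear forms
\[
y_i=\xi_{i+1}-\xi_i\quad(1\le i\le n),\qquad z_i=\xi_1+\dots+\xi_i\quad(0\le i\le N).
\]
The $y_i$ are coordinates on this hyperplane, and $z_0=z_N=0$. Put
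\[
R=\R[y_1,\dots,y_n]/(y_1z_1,\dots,y_nz_n),\qquad y_J=\prod_{i\in J}y_i\quad(J\subseteq[n]).
\]

\begin{lem}\label{lem:rule}
Let $k\in J\subseteq[n]$, and let $p<k<q$ be consecutive elements of $J\cup\{0,N\}$. Then in $R$,
\begin{equation}\label{eq:rule}
y_k\,y_J=-\sum_{p<i<k}\frac{i-p}{k-p}\,y_{J\cup\{i\}}-\sum_{k<i<q}\frac{q-i}{q-k}\,y_{J\cup\{i\}}.
\end{equation}
Moreover, the monomials $y_J$ form a basis of $R$.
\end{lem}

\begin{proof}
Summation by parts gives
\[
\sum_{p<i<k}\frac{i-p}{k-p}\,y_i+y_k+\sum_{k<i<q}\frac{q-i}{q-k}\,y_i
=\frac{z_q-z_k}{q-k}-\frac{z_k-z_p}{k-p}.
\]
Multiplication by $y_J$ kills the right side, which proves \eqref{eq:rule}. Hence the span of the $2^n$ monomials $y_J$ is closed under multiplication by each variable, and so equals $R$. Finally, $n$ quadratic forms in $n$ variables with a finite-dimensional quotient form a regular sequence, and the quotient then has dimension $2^n$ \cite[Section I.5]{St}.
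\end{proof}

In particular, $R$ vanishes in degrees above $n$, so power series in the $y_i$ have images in $R$. Let
\[
T(y)=\frac{y}{1-e^{-y}}=1+\frac y2+\frac{y^2}{12}-\frac{y^4}{720}+\cdots .
\]

\begin{prop}\label{prop:todd}
In $R$ we have $\displaystyle\prod_{i=1}^nT(y_i)=\sum_{S\subseteq[n]}\alpha_n(S)\,y_{[n]\setminus S}$.
\end{prop}

\begin{proof}
The cone $C$ of $\Perm(\vv)$ at $\vv$ is generated by the vectors $\e_i-\e_{i+1}$, which are part of a basis of $\Z^N$. So the left side of \eqref{eq:bv} is $\prod_i(1-e^{-y_i})^{-1}$, and the integral over the face indexed by $S$ is $1/y_S$. Multiplying \eqref{eq:bv} by $y_1\cdots y_n$ yields
\[
\prod_{i=1}^nT(y_i)=\sum_{S\subseteq[n]}\mu\bigl(C/\lin(F_S)\bigr)(\pi_S\xi)\;y_{[n]\setminus S},
\]
where $\pi_S$ is the projection onto $\lin(F_S)^\perp$. This projection replaces the coordinates in the $j$th block by their average $(z_{i_j}-z_{i_{j-1}})/m_j$. The factor in front of $y_{[n]\setminus S}$ is therefore a power series in the $z_i$ with $i\notin S$. In $R$, only its constant term $\alpha_n(S)$ survives.
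\end{proof}

\subsection{Faces of small codimension}
Fix $S$ as in Notation \ref{notn}. Abbreviate $x_j=y_{i_j}$, and let $\co f$ be the coefficient of $x_1\cdots x_r$ when $f\in R$ is written in the basis $\{y_J\}$. Each use of \eqref{eq:rule} keeps the variables already present, introduces a new one, and changes the sign. This has two consequences. First, only monomials of degree $r$ in $x_1,\dots,x_r$ contribute to $\co{\,\cdot\,}$, so
\begin{equation}\label{eq:local}
\alpha_n(S)=\co{T(x_1)\cdots T(x_r)}.
\end{equation}
Second, if such a monomial $M$ involves $s$ distinct variables, then
\begin{equation}\label{eq:sign}
(-1)^{r-s}\co M\ge0.
\end{equation}

\begin{lem}\label{lem:small}
For $r\ge2$, put $A=\dfrac{m_1}{m_1+m_2}$ and $B=\dfrac{m_{r+1}}{m_r+m_{r+1}}$. If $r=2$ or $3$, then
\begin{equation}\label{eq:23}
\alpha_n(S)=\frac{5-r-A-B}{3\cdot2^r}.
\end{equation}
If $r=4$ and the block sizes are $(a,b,c,d,e)$, then
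\begin{equation}\label{eq:4}
144\,\alpha_n(S)\ge3(1-A-B)+AB+\frac{c}{b+c}\,B+\frac{c}{c+d}\,A .
\end{equation}
\end{lem}

\begin{proof}
Let $X_j=\prod_{l\ne j}x_l$. For $2\le r\le4$, the part of degree $r$ in $T(x_1)\cdots T(x_r)$ is
\[
\frac{x_1\cdots x_r}{2^r}+\frac1{3\cdot2^r}\sum_{j}\sum_{h\ne j}x_hX_j
+\Bigl[\frac1{144}\sum_{j<h}x_j^2x_h^2-\frac1{720}\sum_jx_j^4\Bigr],
\]
where the bracket is present only if $r=4$. By \eqref{eq:rule}, $\co{x_hX_j}=0$ when $|h-j|>1$, while
\[
\co{x_{j+1}X_j}=-\frac{m_j}{m_j+m_{j+1}},\qquad
\co{x_{j-1}X_j}=-\frac{m_{j+1}}{m_j+m_{j+1}}.
\]
So $\sum_{h\ne j}\co{x_hX_j}$ equals $-A$ for $j=1$, equals $-B$ for $j=r$, and equals $-1$ for the other $r-2$ values of $j$. The terms outside the bracket thus contribute the right side of \eqref{eq:23}, which for $r=4$ is $3(1-A-B)/144$.

By \eqref{eq:sign}, every term in the bracket contributes a nonnegative amount. We keep three of them. Applying \eqref{eq:rule} twice to each gives
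\begin{align*}
\co{x_2^2x_3^2}&=-A\,\co{x_1x_2x_3^2}=AB,\\
\co{x_1^2x_3^2}&=-\frac c{b+c}\,\co{x_1x_2x_3^2}=\frac c{b+c}\,B,\\
\co{x_2^2x_4^2}&=-\frac c{c+d}\,\co{x_2^2x_3x_4}=\frac c{c+d}\,A,
\end{align*}
and \eqref{eq:4} follows.
\end{proof}

\begin{ex}
The edges of $\Pi_3$ have block sizes $(2,1,1)$, $(1,2,1)$ and $(1,1,2)$. Formula \eqref{eq:23} gives $11/72$, $14/72$ and $11/72$, the values found in \cite[Section 3]{CL}.
\end{ex}

\subsection{Vertices and edges}

\begin{lem}\label{lem:edge}
For every $n$, we have $\alpha_n(S)>0$ when $|S|\le1$.
\end{lem}

\begin{proof}
The constant term in Lemma \ref{lem:coef} gives $N!\,\alpha_n(\emptyset)=1$. Now take $Q=-\Delta_k$ with $k\in[n]$. If $F$ is one of the $N!/2$ edges in the orbit of $F_{\{k\}}$, then $Q_F$ is a segment of lattice length $1$. For every other edge, $Q_F$ is a point. Hence the linear coefficient of $i(\Delta_k,t)$ is $\frac{N!}2\alpha_n(\{k\})$.

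Inclusion--exclusion on the coordinates that exceed $t$ gives the known formula \cite{Ka}
\[
i(\Delta_k,t)=\sum_{j=0}^{k-1}(-1)^j\binom Nj\binom{(k-j)t+n-j}{n}.
\]
The linear coefficient of $\binom{u+n-j}{n}$ as a polynomial in $u$ is $1+\frac12+\dots+\frac1n$ for $j=0$, and $(-1)^{j-1}(j-1)!\,(n-j)!/n!$ for $1\le j\le n$. Since $(k-j)N\le k(N-j)$, we get
\[
\frac{N!}2\,\alpha_n(\{k\})=\sum_{j=1}^n\frac kj-\sum_{j=1}^{k-1}\frac{(k-j)N}{j(N-j)}\ge\sum_{j=k}^n\frac kj>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Corollary \ref{cor:red}, it is enough to prove the assertions about $\alpha$. For $r=0$ and $r=1$, \eqref{eq:local} gives the values $1$ and $1/2$. For $r=2$ and $r=3$, the value \eqref{eq:23} is positive because $A,B<1$. This proves (2).

Let $n\le6$. A face of dimension at least $2$ has codimension at most $4$, so by (2) and Lemma \ref{lem:edge} only $r=4$ remains. The right side of \eqref{eq:4} is positive if $A+B\le1$. Otherwise $ae>bd$. As $a+b+d+e\le6$, this forces $b=d=1$, since $b+d\ge3$ would give $ae\le2\le bd$. Now $3\le a+e\le4$ and $ae\le4$, and the two fractions in \eqref{eq:4} are at least $1/2$. Therefore
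\[
144\,\alpha_n(S)\ge3-\frac52(A+B)+AB=\frac{6+a+e-2ae}{2(a+1)(e+1)}>0.\qedhere
\]
\end{proof}

\section{Uniqueness}\label{sec:uniq}

In this section $\alpha$ is any symmetric McMullen function. Group the faces of $\Perm(\vv)$ into orbits in \eqref{eq:mcm} and use \eqref{eq:mink}. For all positive integers $w_1,\dots,w_n$, this gives
\begin{equation}\label{eq:orbits}
\Lat(w_1\Delta_1+\dots+w_n\Delta_n)=\sum_{S\subseteq[n]}\frac{N!}{\prod_jm_j!}\,\alpha_n(S)\,\nvol(F_S).
\end{equation}
By \eqref{eq:prod}, \eqref{eq:mink} and \S\ref{sub:mixed}, $\nvol(F_S)$ is a form of degree $|S|$ in the $w_i$ with $i\in S$.

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Order monomials lexicographically, with $w_1>\dots>w_n$. The leading monomial of $\nvol(\Perm(\vv))$ is $w_1^n$, because the simplex $\Delta_1$ has nonzero volume. By \eqref{eq:prod}, the leading monomial of $\nvol(F_S)$ is the product of the $w_{i_{j-1}+1}^{m_j-1}$ over the blocks with $m_j\ge2$. It records the start and the size of each such block, so it determines $S$. Hence the forms $\nvol(F_S)$ are linearly independent, and \eqref{eq:orbits} determines every $\alpha_n(S)$.
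\end{proof}

For completeness we also derive the explicit form of the theorem. The comparison of coefficients is the one made in \cite{CL}. In place of the mixed Eulerian numbers used there, we use a decomposition into pyramids, as in \cite[Section 4]{CFLP}.

\begin{thm}[{\cite[Theorem 5.5]{CL}}]
For $S=\{s_1,\dots,s_k\}\subseteq[n]$,
\[
\alpha_n(S)=\frac{m_1\cdots m_{r+1}}{N!}\;k!\,\ml^k(\Delta_{s_1},\dots,\Delta_{s_k}).
\]
\end{thm}

\begin{proof}
We claim that $w_1\cdots w_n$ has coefficient $n!$ in $\nvol(\Perm(\vv))$; this is trivial for $n=0$. Cut $\Perm(\vv)$ into pyramids over its facets, with apex at the barycenter. The $\binom Np$ facets in the orbit of $F_{[n]\setminus\{p\}}$ lie at lattice distance $\frac1N\sum_{i\le p<j}(v_j-v_i)$ from the apex. The coefficient of $w_p$ in this distance is $p(N-p)/N$, and the volume of the facet does not involve $w_p$. By \eqref{eq:prod} and induction, the coefficient we want is
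\[
\frac1n\sum_{p=1}^n\binom Np\frac{p(N-p)}N\,(p-1)!\,(N-p-1)!=n! .
\]

On the right side of \eqref{eq:orbits}, the monomial $w_{s_1}\cdots w_{s_k}$ occurs only in $\nvol(F_S)$, where by the claim and \eqref{eq:prod} it has coefficient $\prod_j(m_j-1)!$. On the left side its coefficient is $k!\,\ml^k(\Delta_{s_1},\dots,\Delta_{s_k})$. Comparing the two sides proves the formula.
\end{proof}

\section{Further remarks}\label{sec:further}

The terms discarded in \eqref{eq:4} are just as easy to evaluate. Rule \eqref{eq:rule} gives
\begin{gather*}
\co{x_1^2x_2^2}=0,\qquad \co{x_1^2x_4^2}=\frac c{b+c+d},\qquad
\co{x_2^4}=-\frac{3A\,de}{(c+d)(c+d+e)},\\
\co{x_1^4}=-\frac{cde}{(b+c)(b+c+d)(b+c+d+e)},
\end{gather*}
and the other three follow by reversing the order of the blocks. This determines every value in codimension $4$. Block sizes $(1,1,1,1,1)$ give $1/120$, as they must for a vertex of $\Pi_4$. Block sizes $(10,2,1,2,10)$ give
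\[
-\frac{11}{2880}+\frac{401}{105300}=-\frac{19}{1684800},
\]
where the second summand comes from the fourth powers. This recovers the failure of positivity for $\Pi_{24}$ discovered in \cite{CLtodd}. Our argument does not locate the smallest $n$ for which $\Pi_n$ has a nonpositive value, since that requires control of all codimensions.

\begin{thebibliography}{99}

\bibitem{BV} N. Berline and M. Vergne, \emph{Local Euler--Maclaurin formula for polytopes}, Mosc. Math. J. \textbf{7} (2007), 355--386.

\bibitem{BCFP} T. Bogart, F. Castillo, D. de la Fuente and D. Plaza, \emph{A differential characterization of volume polynomials of permutohedra}, arXiv:2605.01071.

\bibitem{CFLP} F. Castillo, D. de la Fuente, N. Libedinsky and D. Plaza, \emph{On the size of Bruhat intervals}, arXiv:2309.08539.

\bibitem{CL} F. Castillo and F. Liu, \emph{Berline--Vergne valuation and generalized permutohedra}, Discrete Comput. Geom. \textbf{60} (2018), 885--908; arXiv:1509.07884.

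\bibitem{CLtodd} F. Castillo and F. Liu, \emph{On the Todd class of the permutohedral variety}, Algebr. Comb. \textbf{4} (2021), 387--407.

\bibitem{DHK} J. A. De Loera, D. C. Haws and M. K\"oppe, \emph{Ehrhart polynomials of matroid polytopes and polymatroids}, Discrete Comput. Geom. \textbf{42} (2009), 670--702.

\bibitem{Fe} L. Ferroni, \emph{Matroids are not Ehrhart positive}, Adv. Math. \textbf{402} (2022), 108337.

\bibitem{FP} B. Fischer and J. Pommersheim, \emph{An algebraic construction of sum-integral interpolators}, arXiv:2101.04845.

\bibitem{HHM} M. Harada, T. Horiguchi and M. Masuda, \emph{The equivariant cohomology rings of Peterson varieties in all Lie types}, arXiv:1405.1785.

\bibitem{JR} K. Jochemko and M. Ravichandran, \emph{Generalized permutahedra: Minkowski linear functionals and Ehrhart positivity}, Mathematika \textbf{68} (2022), 217--236.

\bibitem{Ka} M. Katzman, \emph{The Hilbert series of algebras of the Veronese type}, Comm. Algebra \textbf{33} (2005), 1141--1146.

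\bibitem{Ku} H. Kuwata, \emph{Products of Chern classes and Chern numbers on the permutohedral variety}, arXiv:2510.21528.

\bibitem{Mc} P. McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) \textbf{35} (1977), 113--135.

\bibitem{PT} J. Pommersheim and H. Thomas, \emph{Cycles representing the Todd class of a toric variety}, J. Amer. Math. Soc. \textbf{17} (2004), 983--994.

\bibitem{Po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{PRW} A. Postnikov, V. Reiner and L. Williams, \emph{Faces of generalized permutohedra}, Doc. Math. \textbf{13} (2008), 207--273.

\bibitem{St} R. P. Stanley, \emph{Combinatorics and commutative algebra}, 2nd ed., Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
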